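# F-Term Hybrid Inflation at the Unification Scale in Minimal Supergravity, Followed by a Peccei-Quinn Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single stage of standard F-term hybrid inflation can fit the current data with a canonical Kähler potential and a symmetry breaking scale equal to the supersymmetric unification scale, without help from soft terms. We start from the Peccei-Quinn model of Lazarides and Pallis, remove all its non-canonical Kähler terms and add four heavy singlets, which also generate its $\mu$ term from renormalizable couplings. Loops of these singlets displace the field which drives the Peccei-Quinn transition, and its back-reaction amplifies the negative curvature of the inflationary potential. The potential has no stationary point along the inflationary path. At one loop and to leading order in slow roll, we prove that every spectral index in the range $0.96-0.98$ is attained, whereas the original field content with a canonical Kähler potential gives $n_{\rm s}\geq1-1/N_*$. We also find that the gravitino dilution of the original scenario is removed by fast decays into the axion supermultiplet. In our set-up the reheat temperature can be $10^8$ GeV without dilution.

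## I. Introduction

Supersymmetric (SUSY) *F-term hybrid inflation* (FHI) [1] ties inflation to the breaking of a gauge symmetry at a scale $M$. One would like $M$ to equal the scale of the SUSY *Grand Unified Theory* (GUT), $M_{\rm GUT}\simeq2.86\times10^{16}$ GeV. The simplest model, with a renormalizable superpotential and a canonical Kähler potential, gives an $M$ several times smaller. It also gives a spectral index $n_{\rm s}\gtrsim0.98$, which *supergravity* (SUGRA) corrections increase [2]. The combined Planck, ACT, SPT and BICEP/Keck data give instead [3]

$$n_{\rm s}=0.9682\pm0.0032,\quad\text{or}\quad n_{\rm s}=0.9728\pm0.0029\ \text{ with DESI}.\tag{1}$$

Three main remedies are known.

(i) One can add non-canonical Kähler terms with selected coefficients [4], possibly with a second singlet [5]. The potential can then be kept monotonic [6].

(ii) One can balance the radiative slope against the soft SUSY breaking tadpole. Recent fits give $M$ of order $10^{15}$ GeV [7], or $10^{16}$ GeV in split SUSY [8]. The outcome depends on the initial phase of the inflaton [9].

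(iii) One can shorten FHI and obtain the missing e-foldings from a second inflationary stage [10, 11].

Our starting point is the model of Lazarides and Pallis [12], where FHI is followed by a *Peccei-Quinn phase transition* (PQPT). It belongs to class (i). Using seven non-canonical Kähler coefficients, these authors found numerically $M=M_{\rm GUT}$ and an acceptable $n_{\rm s}$ with a monotonic potential. They also argued that a second reheating dilutes the gravitinos.

Here we obtain $M=M_{\rm GUT}$, a monotonic potential and any $n_{\rm s}$ between $0.96$ and $0.98$ *with none of the three remedies*. To our knowledge, this has not been achieved before in standard FHI. The price is four heavy gauge singlets. No new symmetry is needed.

Several ingredients are borrowed. The singlets have a mass matrix of the O'Raifeartaigh type [13], which also appears in the inflationary model of Ref. [11]. The radiative displacement of the Peccei-Quinn (PQ) driving field was found in Ref. [12], and it is known that an adjusting massive field can reshape an inflaton potential [14]. What is new is the combination: the back-reaction of the displaced field lowers $n_{\rm s}$, while the mass threshold keeps the path stable for enough e-foldings.

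The model is defined in Sec. II and its inflationary stage is solved in Sec. III. Reheating and the PQPT are discussed in Sec. IV. We list the constraints in Sec. V, show that they can be met in Sec. VI and conclude in Sec. VII. The loop function is studied in the Appendix. Unless units are shown, we set $m_{\rm P}=2.44\times10^{18}\ {\rm GeV}=1$.

## II. Model Description

### A. The general set-up

We keep the gauge group ${\rm SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)}_{B-L}$, the global symmetries and the matter sector of Ref. [12]. The ${\rm SU(2)_R}$ doublets $\Phi,\bar\Phi$ break the gauge symmetry and the singlets $Q,\bar Q$ break the PQ symmetry, through

$$W_0=\kappa S(\bar\Phi\Phi-M^2)+\kappa_aP(\bar QQ-f_a^2/4)+\lambda S\bar QQ,\tag{2}$$

with $f_a\lesssim10^{12}$ GeV. We add the gauge singlets $X,\bar X,Y,\bar Y$ of Table I.

**Table I.** Global charges. The superpotential has R charge 4, and $h$ is the electroweak Higgs bidoublet.

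| | $S,P$ | $\Phi,\bar\Phi$ | $Q$ | $\bar Q$ | $h$ | $X$ | $\bar X$ | $Y$ | $\bar Y$ |
|---|---|---|---|---|---|---|---|---|---|
| R | 4 | 0 | 0 | 0 | 2 | 0 | 0 | 4 | 4 |
| PQ | 0 | 0 | 2 | −2 | 2 | 4 | −4 | 4 | −4 |

The allowed renormalizable terms which contain the new fields are

$$W_X=(\lambda_SS+\lambda_PP)\bar XX+m(\bar XY+X\bar Y)+\gamma_1Y\bar Q^2+\gamma_2\bar YQ^2+\gamma_3\bar Xh^2.\tag{3}$$

For simplicity we take the two masses equal and $m,\lambda_S,\lambda_P$ positive. The Kähler potential is canonical for all fields,

$$K=\sum_i|\phi_i|^2.\tag{4}$$

Integrating out the new fields at small $S$ and $P$ gives $-\gamma_1\gamma_3\bar Q^2h^2/m$. This is the Kim-Nilles operator [15], which Ref. [12] introduces as a non-renormalizable term. For $m\simeq3\times10^{14}$ GeV and $f_a=10^{12}$ GeV, it yields $|\mu|\simeq1$ TeV if $\gamma_1\gamma_3\simeq10^{-6}$.

The SUSY vacuum of Ref. [12], with $S=P=0$, $\bar\Phi\Phi\simeq M^2$ and $\bar QQ\simeq f_a^2/4$, is shifted negligibly. The new fields have no gauge charges, so they affect neither gauge unification nor the domain-wall number.

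### B. The cosmological scenario

FHI takes place with all fields except $S$ and $P$ at the origin. The energy density and the Hubble parameter are given by $V_0=\kappa^2M^4=3H^2$. Three sectors must be stable on this path.

The $\Phi,\bar\Phi$ scalars have masses squared $\kappa^2(|S|^2\pm M^2)$. They end FHI at $|S|=M$.

The new fields form two Dirac fermions with mass matrix $\mathcal M$, and four complex scalars with mass-squared matrices $\mathcal M_\pm^2$:

$$\mathcal M=m\begin{pmatrix}2\xi&1\\1&0\end{pmatrix},\qquad\mathcal M_\pm^2=\mathcal M^2\pm ym^2\begin{pmatrix}1&0\\0&0\end{pmatrix},\tag{5}$$

where

$$\xi=\frac{|\lambda_SS+\lambda_PP|}{2m},\qquad y=\frac{\lambda_S\kappa M^2}{m^2}.\tag{6}$$

Since $\det\mathcal M^2_\pm=m^4(1\pm y)$, this sector is stable for every $\xi$ if $y<1$. The $\gamma_i$ do not enter the spectrum.

The $Q,\bar Q$ scalars have masses squared $|\lambda S+\kappa_aP|^2+V_0\pm|B_Q|$. Here $V_0$ is the SUGRA contribution and

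$$|B_Q|\lesssim(|\lambda|+2\kappa_a|SP|)\kappa M^2+\kappa_a^2f_a^2/4.$$

We take

$$|\lambda|\lesssim5\times10^{-8},\qquad\kappa_a\lesssim10^{-4}.\tag{7}$$

The solutions displayed in Sec. VI have $\kappa M^2>1.1\times10^{-7}$ and $|SP|<4\times10^{-5}$, so these masses exceed $H$. The PQ symmetry is therefore unbroken throughout observable inflation, and the $Q,\bar Q$ loop is negligible. The small $\lambda$ also ensures a low reheat temperature (Sec. IV).

## III. The Inflationary Epoch

### A. Structure of the inflationary potential

#### 1. Supergravity corrections

On the path, $W=-\kappa M^2S$ up to a negligible term in $f_a^2$. Eq. (4) then gives

$$V_{\rm tree}=V_0\,e^{\rho}\left(1-|S|^2+|S|^2\rho\right)\simeq V_0\left(1+|P|^2+\tfrac12|S|^4\right),\tag{8}$$

where $\rho=|S|^2+|P|^2$ and the last form holds for $|P|\ll|S|\ll1$. Thus $S$ has no mass term, while $P$ has mass squared $3H^2$.

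#### 2. Radiative corrections

We insert Eq. (5) in the Coleman-Weinberg formula [16], written as an integral over the Euclidean momentum $p^2=m^2z$. Since

$$\det(p^2+\mathcal M_\pm^2)=m^4\left[(1+z)^2+4\xi^2z\pm y(1+z)\right],$$

we find, up to a constant,

$$V_X=\frac{m^4}{16\pi^2}\int_0^\infty z\,dz\,\ln(1-y^2D^2),\qquad D=\frac{1+z}{(1+z)^2+4\xi^2z}.\tag{9}$$

Write $V_X=\lambda_S^2V_0L(\xi)/8\pi^2$. The slope of $L$ is finite and positive:

$$\frac{dL}{d\xi}=8\xi\int_0^\infty\frac{z^2D^3\,dz}{(1+z)(1-y^2D^2)}=g(\xi)+O(y^2).\tag{10}$$

We work with $g$ and bound the $O(y^2)$ terms in the Appendix. Define

$$\xi=\sinh\theta,\qquad v=\tanh^2\theta,\qquad T=(1-v)^2\,\theta\coth\theta.$$

With a prime denoting $d/d\xi$, the integral gives

$$g=\frac{1+6v-3v^2-T(1-3v)}{4\xi},\tag{11}$$

$$g'=-\frac{2-11v+28v^2-15v^3-T(2+3v-15v^2)}{4\xi^2}.\tag{12}$$

For large $\xi$ we recover the usual logarithmic slope, $g\simeq1/\xi$. For small $\xi$ we have $g\simeq8\xi/3$. The Appendix proves that, for all $\xi>0$,

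$$0<g<0.98,\qquad g'>-0.47.\tag{13}$$

The $\Phi,\bar\Phi$ loop $V_\kappa$ is the standard one [1]. In terms of $\sigma=\sqrt2|S|$, its slope is

$$\frac{V_{\kappa,\sigma}}{V_0}=\frac{\kappa^2\,G(|S|/M)}{4\sqrt2\pi^2M},\qquad G(\zeta)=\frac1\zeta\sum_{n\geq0}\frac{\zeta^{-4n}}{(n+1)(2n+1)}.\tag{14}$$

The potential $V_{\rm HI}=V_{\rm tree}+V_X+V_\kappa$ *has no stationary point* for $|S|>M$. To see this, move outward along a ray in the $(S,P)$ space, on which $|S|^2=c\rho$ with $0<c\leq1$. Both loop terms increase, and

$$dV_{\rm tree}/d\rho=V_0e^\rho(1-c+c\rho+c\rho^2)>0.$$

There is thus no hilltop, and no minimum in which the system could be trapped.

In our solutions $V_\kappa$ supplies about 1% of the slope or less, so we omit it in Sec. III B.

### B. The inflationary dynamics

We introduce the scale $\sigma_0=2\sqrt2\,m/\lambda_S$, the fields

$$x=\frac{\lambda_SS}{2m},\qquad q=-\frac{\lambda_PP}{2m},$$

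and the constants

$$\delta=\frac{\lambda_S^2}{8\pi^2\sigma_0^2},\qquad\beta=\frac{\lambda_P^2}{8\pi^2\sigma_0^2},\qquad\nu=\frac{\sigma_0^2}2.\tag{15}$$

Then $\sigma=\sigma_0|x|$, $\xi=|x-q|$ and

$$\frac{V_{\rm HI}}{V_0}=1+\sigma_0^2\left[\delta L(|x-q|)+\frac{\delta}{2\beta}|q|^2+\frac\nu4|x|^4\right].\tag{16}$$

Let $N$ count e-foldings. For real $x>q$, the equations of motion are

$$x_{,NN}+3x_{,N}+3\left[\delta g(\xi)+\nu x^3\right]=0,\tag{17}$$

$$q_{,NN}+3q_{,N}+3\left[q-\beta g(\xi)\right]=0.\tag{18}$$

We are interested in $\beta\sim1$ and $\delta,\nu\ll1$. Then $x$ is slow and $q$ is fast.

At fixed $x$, the complex field $q$ undergoes damped motion in the potential $|q|^2/2+\beta L(|x-q|)$. Its Hessian has eigenvalues $1+\beta g'$ and $1+\beta g/\xi$. By Eq. (13), both are positive everywhere if $\beta\leq2$. Hence $q$ relaxes, from any initial value, to a unique minimum, where it has the phase of $x$. This common phase is an R symmetry direction, which does not affect the expansion, and we set it to zero. The minima form the valley

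$$q=\beta g(\xi),\qquad x=\xi+\beta g(\xi).\tag{19}$$

Deviations of $q$ along the real axis decay as $e^{\omega N}$, with $\omega^2+3\omega+3(1+\beta g')=0$. Those along the imaginary axis obey the same equation with $g/\xi$ in place of $g'$. A compact, normally attracting manifold of equilibria persists under a small perturbation and is displaced only at first order [17]. The motion therefore follows Eq. (19) up to corrections of order $\delta$ and $\nu$, and the fluctuations of $q$ decay outside the horizon.

To leading order we are left with single-field slow roll:

$$x_{,N}=-u,\qquad u=\delta g+\nu x^3=\frac{V_{{\rm HI},\sigma}}{\sigma_0V_0}.\tag{20}$$

The slow-roll parameters are $\epsilon=\sigma_0^2u^2/2$, which is negligible, and

$$\eta=\frac{du}{dx}=\frac{\delta g'}{1+\beta g'}+3\nu x^2.\tag{21}$$

Eq. (21) displays the mechanism. Where $g'<0$, the back-reaction of $P$ amplifies the negative curvature by $1/(1+\beta g')$. For a pure logarithm this factor would diverge as $\xi$ decreases, and the valley would end. The mass $m$ bounds $g$ and $g'$, so slow roll continues down to $|S|=M$.

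### C. The original field content

The back-reaction alone is not sufficient. Set $W_X=0$, keep Eq. (4), and let $\lambda$ and $\kappa_a$ be arbitrary. Suppose, as in Ref. [12], that the system rolls slowly along a stable valley with $Q=\bar Q=0$ until FHI ends. If the pivot scale leaves the horizon $N_*$ e-foldings before the end, then, neglecting $\epsilon$,

$$n_{\rm s}\geq1-1/N_*.\tag{22}$$

The proof uses Kaluza's theorem [18]: if $c_0=1$ and the sequence $c_n>0$ is log-convex, then $1/\sum_nc_nt^n=1-\sum_{n\geq1}b_nt^n$ with all $b_n\geq0$. The coefficients in Eq. (14) satisfy these conditions. Therefore

$$1/G(\zeta)=\zeta-\sum_{n\geq1}b_n\zeta^{1-4n}$$

is increasing and concave for $\zeta>1$.

The slope of the $Q,\bar Q$ loop is also proportional to $G(\zeta)$, with $\zeta$ now the ratio of $|\lambda S+\kappa_aP|$ to its critical value. Put $w=1/G(\zeta)$. As in Eq. (19), the valley is $\sigma\propto\zeta(w)+\tilde\beta/w$ for a constant $\tilde\beta\geq0$. This function of $w$ is convex, and it increases where the valley is stable. Hence $w$ is an increasing concave function of $\sigma$.

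The reciprocal slope of each loop is thus positive, increasing and concave in $\sigma$. These properties are preserved by $(w_1,w_2)\mapsto w_1w_2/(w_1+w_2)$. They therefore hold for $F=V_0/V_{{\rm loop},\sigma}$, where $V_{\rm loop}$ is the sum of the two loops.

The SUGRA term $|S|^4/2$ only reduces $N_*$ and increases $\eta$. Bounding $F$ by its tangent at the pivot, we get

$$N_*\leq\int F\,d\sigma\leq\frac{F_*^2}{2F_{,\sigma*}},\qquad\eta_*\geq-\frac{F_{,\sigma*}}{F_*^2}\geq-\frac1{2N_*},$$

which is Eq. (22). For $N_*\simeq50$, this bound lies above both 95% intervals of Eq. (1).

## IV. The Stage of PQPT

### A. Decay of the PQ system

In Ref. [12], the large coupling which shapes the inflationary potential is $\lambda\simeq0.1$. It also lets the inflaton decay quickly to $Q,\bar Q$, so the reheat temperature exceeds $10^{13}$ GeV. The resulting gravitinos are to be diluted by the late decay of the PQ system, which is assumed to proceed through the $\mu$ operator.

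There is, however, a much faster channel. Write $Q,\bar Q=f_a/2+(\chi\pm A)/\sqrt2$. The second term of Eq. (2) becomes

$$m_{\rm PQ}P\chi+\tfrac12\kappa_aP(\chi^2-A^2),\qquad m_{\rm PQ}=\kappa_af_a/\sqrt2.\tag{23}$$

The axion superfield $A$ is massless in the SUSY limit. The scalar $P$ decays to two axinos through the Yukawa coupling in Eq. (23). The scalar $\chi$ decays to two $A$ scalars through the term $-\kappa_am_{\rm PQ}\chi^*A^2/2+{\rm c.c.}$ in $|F_P|^2$. Both widths equal

$$\Gamma_A=\kappa_a^2m_{\rm PQ}/32\pi.\tag{24}$$

The axino channel is known from related models [19].

For the values $\kappa_a=0.01$ and $f_a=10^{12}$ GeV of Ref. [12], Eq. (24) gives $7\times10^3$ GeV, whereas the width used there is $5\times10^{-9}$ GeV. The Hubble rate at the transition is $\kappa_af_a^2/4\sqrt3m_{\rm P}\simeq6\times10^2$ GeV. The PQ system thus decays within a Hubble time, and the long matter era assumed there does not occur. We do not rely on any dilution.

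### B. Reheating and the transition

In our model the large couplings involve only heavy fields. The inflaton mass is $m_{\rm inf}=\sqrt2\kappa M=(3-5)\times10^{13}\ {\rm GeV}<m$, so decay into these fields is closed.

The width into $Q,\bar Q$ is $\lambda^2m_{\rm inf}/16\pi$. By Eq. (7), it corresponds to a temperature of at most about $2\times10^7$ GeV. Eq. (7) is radiatively stable: the $S$–$P$ kinetic mixing induced by $X$ loops shifts $\lambda$ by about

$$\kappa_a\lambda_S\lambda_P\ln(m_{\rm P}^2/m^2)/16\pi^2\lesssim4\times10^{-4}\kappa_a.$$

Reheating can then proceed through the coupling of $\bar\Phi$ to right-handed neutrinos, which is already present in Ref. [12]. The width is of order $(M_\nu/M)^2m_{\rm inf}/16\pi$, where $M_\nu$ is the mass of the heaviest accessible neutrino. For $M_\nu\sim10^{10}$ GeV, the reheat temperature is $T_{\rm rh}\sim10^8$ GeV. The thermal gravitino yield is [12]

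$$Y_{\tilde G}\simeq1.9\times10^{-14}\,(T_{\rm rh}/10^8\ {\rm GeV}),\tag{25}$$

which is the value that Ref. [12] aimed to reach by dilution.

At the end of FHI, Eq. (19) gives $|P|=2m\beta g/\lambda_P\simeq3\times10^{15}\ {\rm GeV}\gg f_a$. The PQPT occurs afterwards, once $H$ and $|P|$ have decreased enough for $Q=\bar Q=0$ to become unstable.

We do not follow this transition in detail. Nor do we study baryogenesis, the relics of the PQ sector, or non-thermal gravitino production, which depends on the SUSY breaking sector [20].

## V. Observational Constraints

A star refers to horizon exit of $k_*=0.05/{\rm Mpc}$, and the index c to the end of FHI. Since $|S_{\rm c}|=M$, we have $\sigma_0=\sqrt2M/x_{\rm c}$ and $\nu=M^2/x_{\rm c}^2$. We impose the following requirements.

**a.** The number of e-foldings,

$$N_*=\int_{x_{\rm c}}^{x_*}\frac{dx}u=\int_{\theta_{\rm c}}^{\theta_*}\frac{(1+\beta g')\cosh\theta}{\delta g+\nu x^3}\,d\theta,\tag{26}$$

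must match the thermal history. The relation of Ref. [12], for our pivot and a single reheating, reads

$$N_*\simeq19.8+\frac23\ln\frac{V_0^{1/4}}{\rm GeV}+\frac13\ln\frac{T_{\rm rh}}{\rm GeV}.$$

It gives $N_*\simeq49$ for $T_{\rm rh}=10^8$ GeV. We allow any $N_*$ between 45 and 55.

**b.** The amplitude of the curvature perturbation must be [21]

$$A_{\rm s}=\left(\frac{\kappa M^2}{2\sqrt3\pi\sigma_0u_*}\right)^2=2.1\times10^{-9}.\tag{27}$$

**c.** The spectral index,

$$n_{\rm s}=1+\frac{2\delta g'_*}{1+\beta g'_*}+6M^2\frac{x_*^2}{x_{\rm c}^2},\tag{28}$$

must agree with Eq. (1). The range $0.96-0.98$ contains both 95% intervals.

**d.** The path must be stable. Given Eq. (7), it suffices that $y<1$ and $\beta\leq2$.

## VI. Results

We fix $M=M_{\rm GUT}$, so that $M^2=1.374\times10^{-4}$. We trade $(\kappa,\lambda_S,\lambda_P,m)$ for $(\delta,\beta,\theta_{\rm c},\theta_*)$. Eqs. (15) and (27) give

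$$\lambda_S=\frac{4\pi M\sqrt\delta}{x_{\rm c}},\quad\lambda_P=\frac{4\pi M\sqrt\beta}{x_{\rm c}},\quad m=\frac{\lambda_SM}{2x_{\rm c}},\quad\kappa=\frac{2\pi\sqrt{6A_{\rm s}}\,u_*}{Mx_{\rm c}}.\tag{29}$$

Requirement **b** then holds identically, and

$$y=\frac{2\sqrt{6A_{\rm s}}}{M^2}\,\frac{u_*x_{\rm c}^2}{\sqrt\delta}=1.634\,\frac{u_*x_{\rm c}^2}{\sqrt\delta}.\tag{30}$$

It is enough to consider one family, $\theta_{\rm c}=0.32$ and $\theta_*=0.96$. This puts the pivot near the minimum of $g'$. All the numbers below follow from Table II by elementary arithmetic.

**Table II.** Values of Eqs. (11) and (12).

| $\theta$ | 0.32 | 0.48 | 0.64 | 0.80 | 0.96 |
|---|---|---|---|---|---|
| $\xi$ | 0.3255 | 0.4986 | 0.6846 | 0.8881 | 1.1144 |
| $g$ | 0.7257 | 0.9015 | 0.9446 | 0.8963 | 0.8015 |
| $g'$ | 1.480 | 0.583 | −0.055 | −0.366 | −0.4409 |

### A. Existence of solutions

We prove the following statement.

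*For $M=M_{\rm GUT}$, every $N_*\in[45,55]$ and every $n_{\rm s}\in[0.96,0.98]$, Eqs. (26)–(28) have a solution with $0<\beta<1.6$, $0.012<\delta<0.032$ and $y<0.55$.*

Let $0\leq\beta\leq1.6$. The field range is

$$\Delta=x_*-x_{\rm c}=0.7889+0.0758\beta.$$

The quantity $\nu x_*^3=M^2x_*^3/x_{\rm c}^2$ is convex in $\beta$. It equals $1.80\times10^{-3}$ at $\beta=0$ and $8.6\times10^{-4}$ at $\beta=1.6$, so it never exceeds the first value.

The integral in Eq. (26) decreases strictly with $\delta$ and tends to zero. At $\delta=0$ it exceeds $\Delta/\nu x_*^3>400$. Hence Eq. (26) determines a unique $\delta$, which is continuous in $\beta$.

Applying $g'>-0.47$ from the left end of each interval of Table II gives $g>0.64$ between $\theta_{\rm c}$ and $\theta_*$. Together with $g<0.98$, this implies

$$\frac1{0.98}\left(\frac\Delta{N_*}-\nu x_*^3\right)<\delta<\frac\Delta{0.64N_*}.\tag{31}$$

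In particular, $0.012<\delta<0.032$.

At $\beta=0$ we have $x_*^2/x_{\rm c}^2=11.72$ and $\delta<0.0274$. Eq. (28) gives

$$n_{\rm s}>1-0.0242+0.0096>0.985.$$

At $\beta=1.6$ we have $x_*=2.397$, $x_{\rm c}=1.487$, $\delta>0.0159$ and $g'_*/(1+\beta g'_*)=-1.497$. Therefore

$$n_{\rm s}<1-0.0476+0.0022<0.955.$$

By continuity, $n_{\rm s}$ takes every intermediate value. Finally, $x_{\rm c}$ and $x_*$ are largest at $\beta=1.6$, so Eq. (30) and the bounds on $\delta$ give

$$y=1.634\left(\sqrt\delta\,g_*x_{\rm c}^2+M^2x_*^3/\sqrt\delta\right)<0.55.$$

This completes the proof. The endpoint $\beta=0$ also shows that, in this family, the mass threshold does not suffice without the back-reaction of $P$.

### B. Explicit solutions

Table III shows four solutions with $N_*=49$. We evaluate Eq. (26) by Simpson's rule on the nodes of Table II. For example, for $\beta=0.95$ and $\delta=0.01976$ the integrand takes the values $174.7$, $95.7$, $59.9$, $47.4$ and $52.0$, which give $N_*=49.0$.

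**Table III.** Leading-order solutions with $M=M_{\rm GUT}$ and canonical $K$. The two middle columns reproduce the central values in Eq. (1).

| $\beta$ | 0.60 | 0.95 | 1.10 | 1.30 |
|---|---|---|---|---|
| $\delta$ | 0.01904 | 0.01976 | 0.02006 | 0.02046 |
| $\kappa/10^{-3}$ | 1.28 | 0.99 | 0.91 | 0.82 |
| $\lambda_S$ | 0.0267 | 0.0204 | 0.0186 | 0.0166 |
| $\lambda_P$ | 0.150 | 0.141 | 0.137 | 0.132 |
| $m/10^{14}$ GeV | 5.02 | 2.87 | 2.36 | 1.87 |
| $y$ | 0.11 | 0.20 | 0.25 | 0.32 |
| $S_*/M$ | 2.10 | 1.85 | 1.78 | 1.70 |
| $n_{\rm s}$ | 0.981 | 0.973 | 0.968 | 0.960 |

No near-cancellation is involved. All contributions to the slope have the same sign, and $1+\beta g'_*>0.42$. The tensor-to-scalar ratio is $r=8\sigma_0^2u_*^2=(4-10)\times10^{-7}$. The running,

$$\alpha_{\rm s}=-2u_*\left[\frac{\delta g''_*}{(1+\beta g'_*)^3}+6\nu x_*\right],$$

is about $-10^{-4}$ at this order, because $g''_*\simeq0.007$. Moving $\theta_*$ to $0.9$ or $1.1$ gives a running of order $10^{-3}$, positive or negative respectively.

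### C. Accuracy

We estimate the neglected effects for the solutions of Table III.

1. *Finite $y$.* By Eq. (A4), $g$ changes by less than $0.007$ and $g'_*$ by less than $0.006$.
2. *Higher orders in $\delta$.* These amount to a few percent of $1-n_{\rm s}$. For instance, the motion of $P$ multiplies the inflaton kinetic term by $1+\delta\beta g'^2/(1+\beta g')^2$, which is below $1.03$ at the pivot.
3. *The $\Phi,\bar\Phi$ loop.* Since $G\leq2\ln2$, it adds at most 1.2% to the slope.
4. *SUGRA corrections to the loop.* They shift $\eta$ by about $\lambda_S^2\ln(m_{\rm P}^2/m^2)/8\pi^2\sim10^{-4}$.
5. *Soft terms.* A tadpole ${\rm a}_S\kappa M^2S+{\rm c.c.}$ changes the slope by a fraction of at most $|{\rm a}_S|/(4\times10^7\ {\rm GeV})$. For $|{\rm a}_S|\lesssim100$ TeV this is negligible, whatever the phase of $S$.

We estimate the resulting error in $n_{\rm s}$ to be about $10^{-3}$, rising to a few times $10^{-3}$ in the last column. Since $dn_{\rm s}/d\beta\simeq-0.03$, it can be absorbed by changing $\beta$ by about $0.1$ or less.

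## VII. Conclusions

Standard FHI can take place at $M=M_{\rm GUT}$ in minimal SUGRA, in a single stage and with negligible soft terms, for any $n_{\rm s}$ in the range $0.96-0.98$. Typical parameters are $\kappa\simeq10^{-3}$, $\lambda_S\simeq0.02$, $\lambda_P\simeq0.14$ and $m\simeq3\times10^{14}$ GeV. The potential has no stationary point, and the inflationary valley is a unique attractor. With a canonical Kähler potential, the scenario of Ref. [12] is instead limited to $n_{\rm s}\geq1-1/N_*$.

The PQ symmetry still breaks after inflation. Because the inflaton couples strongly only to fields heavier than itself, the thermal gravitino yield can be small without a second reheating.

Two assumptions remain unexplained. The canonical form of $K$ is postulated, so the $\eta$ problem of generic SUGRA is not solved. The low reheat temperature also requires the small, though radiatively stable, couplings of Eq. (7).

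## Appendix: The Loop Function

*Closed form.* Set $y=0$ in Eq. (10) and substitute $t=(z-1)/(z+1)$. This gives

$$g=2\xi(1-v)^3\int_0^1\frac{(1+t^2)\,dt}{(1-vt^2)^3}=\frac{2\xi(1-v)^3}v\left[(1+v)I_3-I_2\right],\tag{A1}$$

where $I_n=\int_0^1(1-vt^2)^{-n}dt$. These integrals are

$$I_1=\theta\coth\theta,\qquad I_2=\frac1{2(1-v)}+\frac{I_1}2,\qquad I_3=\frac1{4(1-v)^2}+\frac{3I_2}4.$$

Eq. (11) follows, and differentiation gives Eq. (12).

*Proof of Eq. (13).* Positivity of $g$ is evident from Eq. (A1). The series $I_1=\sum_nv^n/(2n+1)$ implies

$$(1-v)^2\leq T\leq(1-v)(1-2v/3).$$

Both $g$ and $g'$ are linear in $T$, so each lies between its values at these two limits. For $g$ we obtain

$$g\leq\tfrac14\sqrt{v(1-v)}\,\max\left\{11-10v+3v^2,\ \tfrac13(32-26v+6v^2)\right\}.\tag{A2}$$

Now use $\sqrt{v(1-v)}\leq(1+v)/2\sqrt2$ and $v^3\leq v^2$. The two polynomials, multiplied by $1+v$, are at most $11+v-4v^2$ and $(32+6v-14v^2)/3$. Neither exceeds $177/16$. Hence $g\leq177/(128\sqrt2)<0.98$.

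Similarly, $-g'\leq\frac14(1-v)\max\{p_1,p_2\}$, where

$$p_1=-10+47v-48v^2+15v^3,\qquad p_2=-\tfrac{32}3+\tfrac{140}3v-42v^2+10v^3.\tag{A3}$$

Both are concave on $[0,1]$, so each lies below its tangent $a+b(v-\frac12)$ at $v=\frac12$. The coefficients are $(a,b)=(27/8,41/4)$ and $(41/12,73/6)$. The maximum of $\frac14(1-v)[a+b(v-\frac12)]$ is $(a+b/2)^2/16b$, which equals $0.441$ and $0.464$ respectively. Hence $g'>-0.47$.

*Finite $y$.* Expand Eq. (10) as $\sum_{n\geq0}y^{2n}g_n$, with $g_0=g$. In terms of $s=4\xi^2z/(1+z)^2$,

$$g_n=8\xi\int_0^\infty\frac{z^2\,dz}{(1+z)^{2n+4}(1+s)^{2n+3}},\qquad g_n'=\frac1{2\xi^4}\int_0^\infty\frac{s^2\left[1-(4n+5)s\right]dz}{(1+z)^{2n}(1+s)^{2n+4}}.$$

Let $n\geq1$. Since $\xi=\sqrt s\,(1+z)/2\sqrt z$ and $\sqrt s\,(1+s)^{-5}\leq0.1969$, we have

$$g_n\leq g_1\leq4\times0.1969\,B(\tfrac52,\tfrac52)<0.058,$$

where $B$ is the Euler beta function. Also, $s^2|1-(4n+5)s|(1+s)^{-6}\leq(4n+5)/64$, and the remaining integral over $z$ equals $1/(2n-1)$. Thus $|g'_n|\leq9/128\xi^4$. Summing over $n$ gives

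$$0\leq L'-g<\frac{0.058\,y^2}{1-y^2},\qquad|L''-g'|\leq\frac9{128\xi^4}\,\frac{y^2}{1-y^2}.\tag{A4}$$
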